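\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\id}{\operatorname{id}}
\newcommand{\St}{\operatorname{St}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Recovering a space from the metrics on its double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quasi-isometry classes of metrics on the double of a metric space $X$ are known to form an inverse semigroup $M(X)$. For every $X$ we give a normal form for its elements, and show that it is fundamental, has meets, and determines its coarse version $M_c(X)$. Our main result is that $M(X)$ is a complete invariant of hyperbolic groups. If $\Gamma$ is a non-elementary hyperbolic group and $\Lambda$ is any finitely generated group, both with word metrics, then $M(\Gamma)\cong M(\Lambda)$ if and only if the Gromov--Hausdorff distance between $\Gamma$ and a rescaled copy of $\Lambda$ is finite. Moreover, every isomorphism comes from a map of the spaces, and every automorphism of $M(\Gamma)$ is inner. We also find all isomorphisms $M(X)\to M(Y)$ for a wide class of hyperbolic spaces without group actions.
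\end{abstract}

\maketitle

\section*{Introduction}

Two copies of a metric space $X$ can be placed in a common metric space in many ways, and such placements can be composed. Manuilov proved in \cite{M1} that their quasi-isometry classes form an inverse semigroup $M(X)$, that their coarse equivalence classes form a quotient $M_c(X)$, and that $M(X)\cong M(Y)$ when the Gromov--Hausdorff distance between $X$ and $Y$ is finite. The idempotents were described in \cite{M2}. In \cite{M3} the spaces with commutative $M_c(X)$ were characterized, and $M_c(X)$ was shown not to be a quasi-isometry invariant. For trees, a subsemigroup defined by the geodesic rays was mapped onto a semigroup of partial maps of the boundary in \cite{M4}. The strongest general structure theorem so far is that $M_c(X)$ is fundamental \cite{M5}. We know of no earlier result that recovers a space from either semigroup.

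We strengthen the main theorem of \cite{M1} in two steps. First, for an arbitrary $X$, we write down the multiplication in $M(X)$ explicitly, and show that $M(X)$ is a fundamental inverse semigroup with meets, in which coarse equivalence can be defined algebraically (Theorem \ref{normal}, Proposition \ref{fund} and Theorem \ref{descent}). So $M(X)$ determines $M_c(X)$ and, for proper $X$, the Higson corona.

Second, we show that for hyperbolic spaces the semigroup determines the metric. If $X$ and $Y$ are proper, geodesic, hyperbolic and branch at a bounded distance from each point, then the isomorphisms $M(X)\to M(Y)$ are exactly those induced by maps that reparametrize the Gromov product (Theorem \ref{spatial}). If $\Gamma$ is a non-elementary hyperbolic group and $\Lambda$ is \emph{any} finitely generated group, then $M(\Gamma)\cong M(\Lambda)$ exactly when $\Gamma$ and $\Lambda$ are almost isometric after rescaling (Theorem \ref{main}). Thus, for these groups, the sufficient condition of \cite{M1} is necessary up to scale. The same holds for $M_c$. No continuity of the isomorphisms is assumed. Some hypothesis on the spaces is needed, as Example \ref{sparse-ex} shows.

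The plan of defining boundary points algebraically follows Rubin's reconstruction theorems for groups of homeomorphisms, see \cite{RY}. We use partial maps in place of homeomorphisms with small supports, which need not be available here. Other borrowed ideas are credited where they occur.

\bigskip

Let $(X,d_X)$ be a metric space with a base point $o$. Put $|x|=d_X(x,o)$, and let $(x|y)=\frac12(|x|+|y|-d_X(x,y))$ be the Gromov product. We write $a\lesssim b$ if $a\leq Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Here and in $O(1)$ the constants do not depend on the points and indices in the formula.

Let $X'=\{x':x\in X\}$ be a second copy of $X$, and let $\mathcal M(X)$ be the set of metrics $d$ on $X\sqcup X'$ that agree with $d_X$ on both copies and have $d(X,X')>0$. Set
$$
\rho d(x,z')=\inf_{y\in X}[d(x,y')+\rho(y,z')],\qquad d^*(x,y')=d(y,x').
$$
As $d(X,X')>0$, the metrics $d$ and $\rho$ are quasi-isometric if and only if $d\asymp\rho$ on $X\times X'$. They are coarsely equivalent if and only if they are bounded on the same subsets of $X\times X'$. Both relations are congruences \cite{M1}, and the quotients are $M(X)$ and $M_c(X)$. Our reference for inverse semigroups is \cite{Lawson}.

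\section{Normal form of a metric}

\begin{defn}
A \emph{weight} is a function $\varphi:X\to[1,\infty)$ with $\varphi(x)\lesssim\varphi(y)+d_X(x,y)$. A pair $(\varphi,f)$ of a weight and a map $f:X\to X$ is \emph{admissible} if
\begin{equation}\label{adm}
|d_X(fx,fy)-d_X(x,y)|\lesssim\varphi(x)+\varphi(y).
\end{equation}
\end{defn}

A weight satisfies $\varphi(x)\lesssim1+|x|$, and is equivalent to the $1$-Lipschitz weight $\inf_y[\varphi(y)+d_X(x,y)]$. Taking $y=o$ in (\ref{adm}) gives $||fx|-|x||\lesssim\varphi(x)$, so (\ref{adm}) is equivalent to
\begin{equation}\label{adm2}
|(fx|fy)-(x|y)|\lesssim\varphi(x)+\varphi(y).
\end{equation}

\begin{lem}\label{pairs}
For every admissible pair there is $d\in\mathcal M(X)$ with $d(x,y')\asymp\varphi(x)+d_X(fx,y)$. Every $d\in\mathcal M(X)$ arises in this way.
\end{lem}
\begin{proof}
Let $C\geq1$ be the constant in (\ref{adm}), and set, similarly to \cite{M1},
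$$
d(x,y')=\inf_{z\in X}[d_X(x,z)+C\varphi(z)+d_X(fz,y)].
$$
This function is $1$-Lipschitz in $x$ and in $y$. The two remaining triangle inequalities follow from the two inequalities in (\ref{adm}). Taking $z=x$ gives the upper estimate. The lower one follows from $\varphi(x)\lesssim\varphi(z)+d_X(x,z)$ and
$$
d_X(fx,y)\leq d_X(x,z)+C\varphi(x)+C\varphi(z)+d_X(fz,y).
$$
Conversely, given $d$, put $\varphi(x)=1+d(x,X')$ and choose $fx$ with $d(x,(fx)')\leq\varphi(x)$. The triangle inequality gives (\ref{adm}) and $|d(x,y')-d_X(fx,y)|\leq\varphi(x)$. Finally, $\varphi(x)\lesssim d(x,y')$.
\end{proof}

Denote the class of this metric by $[\varphi,f]\in M(X)$, and put $e_\varphi=[\varphi,\id]$. We write $d_X(f,g)$ for the function $x\mapsto d_X(fx,gx)$.

\begin{thm}\label{normal}
Let $s=[\varphi,f]$ and $t=[\psi,g]$.
\begin{enumerate}
\item $s=t$ if and only if $\varphi\asymp\psi$ and $d_X(f,g)\lesssim\varphi$. The product is $ts=[\varphi+\psi\circ f,g\circ f]$.
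\item The idempotents are the elements $e_\varphi$. The semigroup $M(X)$ is inverse, and $s^*s=e_\varphi$.
\item In the natural order, $s\leq t$ if and only if $\psi+d_X(f,g)\lesssim\varphi$. Any two elements have a meet, $s\wedge t=[\varphi+\psi+d_X(f,g),f]$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) For the first claim, compare the metrics at $y=fx$ and $y=gx$. For the second, we need
$$
\inf_y[\varphi(x)+d_X(fx,y)+\psi(y)+d_X(gy,z)]\asymp\varphi(x)+\psi(fx)+d_X(gfx,z).
$$
Taking $y=fx$ gives one estimate. The other holds because both $\psi(fx)$ and $d_X(gfx,gy)$ are $\lesssim\psi(y)+d_X(fx,y)$.

(2) If $s^2=s$, then $\varphi\circ f\lesssim\varphi$ and $d_X(f^2,f)\lesssim\varphi$. Applying (\ref{adm}) to the points $fx$ and $x$, we get $d_X(f,\id)\lesssim\varphi$, so $s=e_\varphi$. As $e_\varphi e_\psi=e_{\varphi+\psi}$, these elements are commuting idempotents. Since $d\leq dd^*d\leq3d$ on $X\times X'$ \cite{M1}, the semigroup is regular, hence inverse. The last formula follows from $d^*d(x,x')=2d(x,X')$.

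(3) By definition, $s\leq t$ means that $s=ts^*s=[\varphi+\psi,g]$. This gives the first claim, and the second follows from it.
\end{proof}

Write $s\leq_c t$ if $\psi+d_X(f,g)$ is bounded on each set on which $\varphi$ is bounded. By Lemma \ref{pairs}, $s$ and $t$ have the same image in $M_c(X)$ if and only if $s\leq_ct\leq_cs$, and $\leq_c$ induces the natural order of $M_c(X)$. The image of $s$ is an idempotent if and only if $d_X(f,\id)$ is bounded on each set on which $\varphi$ is bounded. In both semigroups the idempotents form a distributive lattice, with $e_\varphi\vee e_\psi=e_{\min(\varphi,\psi)}$ and zero $e_{1+|\cdot|}$, as was found in \cite{M2}.

Call a sequence $(x_n)$ \emph{sparse} if $|x_1|\geq1$ and $|x_{n+1}|\geq4|x_n|$. Then $d_X(x_n,x_m)\geq\frac34|x_n|$ for $m\neq n$. For $1\leq t_n\leq|x_n|$, let $\langle x_n,t_n\rangle\in M(X)$ be the idempotent with the weight $\chi(x)=\inf_n[t_n+d_X(x,x_n)]$. Note that $\chi(x_n)\asymp t_n$.

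An inverse semigroup is \emph{fundamental} if each $s$ is determined by the map $e\mapsto ses^*$ on idempotents. Equivalently, only idempotents commute with all idempotents \cite[Section 5.2]{Lawson}. For $M_c(X)$ the next statement is the theorem of \cite{M5}.

\begin{prop}\label{fund}
Both $M(X)$ and $M_c(X)$ are fundamental. Hence an automorphism of either of them that fixes all idempotents is the identity.
\end{prop}
\begin{proof}
Let $s=[\varphi,f]$ not be an idempotent. There are points $x_n$ with $\varphi(x_n)=o(D_n)$, where $D_n=d_X(fx_n,x_n)$. Since $||fx|-|x||\lesssim\varphi(x)$, we get $D_n\lesssim|x_n|$ for large $n$ and $|fx_n|/|x_n|\to1$. Pass to a sparse subsequence, and let $\chi$ be the weight of $e=\langle x_n,\varphi(x_n)\rangle$. Then $\chi(fx_n)\gtrsim D_n$ for large $n$. So $se=[\chi+\varphi,f]$ differs from $es=[\varphi+\chi\circ f,f]$.

If the image of $s$ in $M_c(X)$ is not an idempotent, we can take $\varphi(x_n)$ bounded, and then $se$ and $es$ differ in $M_c(X)$. Finally, if $\Psi$ fixes all idempotents, then $\Psi(s)e\Psi(s)^*=ses^*$ for all $e$.
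\end{proof}

\section{Subsets and partial maps}

For $A\subset X$ let $\langle A\rangle\in M(X)$ be the idempotent with the weight $1+d_X(\cdot,A)$, and let $[A]$ be its image in $M_c(X)$. For $A=\emptyset$ both are zero. Following \cite{M2}, we say that these idempotents are of \emph{type I}. Note that
$$
\langle A\rangle\leq e_\varphi\iff\langle A\rangle\leq_ce_\varphi\iff\varphi\text{ is bounded on }A.
$$
Thus $\langle A\rangle$ is the least idempotent in its coarse class, and $[A]\leq[B]$ means that $A$ lies in a bounded neighborhood of $B$. In that case $[A]=[B_0]$ for some $B_0\subset B$. Also, $[A]\vee[B]=[A\cup B]$, and $[A][B]=0$ means that $A$ and $B$ \emph{diverge}, i.e., their $R$-neighborhoods have bounded intersection for every $R$.

\begin{lem}\label{typeI}
An idempotent $e\in M_c(X)$ is of type I if and only if every increasing sequence of idempotents with supremum $e$ contains $e$. Hence isomorphisms $M_c(X)\to M_c(Y)$ preserve type I.
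\end{lem}
\begin{proof}
The image of $e_\varphi$ is the supremum of the elements $[\{\varphi\leq n\}]$, which gives one implication. Let $[A]=\sup e_n$, where the $e_n$ increase and have $1$-Lipschitz weights $\varphi_n$. The weight $\inf_n(\varphi_n+n)$ defines an upper bound for all $e_n$, so it is less than some integer $N$ on $A$. Then $A\subset\bigcup_{n\leq N}\{\varphi_n\leq N\}$. Hence $\varphi_N$ is bounded on $A$, and $[A]=e_N$.
\end{proof}

A \emph{partial almost isometry} is a map $u:A\to X$, $\emptyset\neq A\subset X$, that changes distances, or equivalently Gromov products, by $O(1)$. Choose a retraction $\pi:X\to A$ with $d_X(x,\pi x)\leq d_X(x,A)+1$, and let $[u]\in M_c(X)$ be the class of the pair $(1+d_X(\cdot,A),u\pi)$.

Theorem \ref{normal} gives the following rules. We have $[u]^*[u]=[A]$, and every $s\in M_c(X)$ with $s^*s=[A]$ equals $[f|_A]$, where $(\varphi,f)$ represents $s$. For $B\subset A$ we have $[u][B][u]^*=[uB]$. Finally, $[u][B]$ is an idempotent if and only if $d_X(u,\id)$ is bounded on $B$, and then it equals $[B]$.

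\section{Passing to the coarse version}

In this section all idempotents lie in $M(X)$. The definition of $\langle x_n,t_n\rangle$ gives
\begin{equation}\label{below}
\langle x_n,t_n\rangle\leq e_\psi\iff\psi(x_n)\lesssim t_n.
\end{equation}
In particular, $\langle x_n,t_n\rangle=0$ if and only if $t_n\asymp|x_n|$. Moreover,
\begin{equation}\label{meet}
e_\psi\wedge\langle x_n,t_n\rangle=\langle x_n,\min\{t_n+\psi(x_n),|x_n|\}\rangle.
\end{equation}
Here $\geq$ follows from (\ref{below}), and $\leq$ follows from $\psi(x_n)\lesssim\psi(x)+d_X(x,x_n)$.

\begin{defn}
An idempotent $e$ is \emph{thin} if for all $a,b\leq e$ there are idempotents $a',b'$ with $a\leq b\vee a'$, $b\leq a\vee b'$ and $a'\wedge b'=0$. An idempotent $f\geq e$ is an \emph{essential extension} of $e$ if $c\wedge e\neq0$ whenever $0\neq c\leq f$. A thin idempotent is \emph{maximal} if it has no proper thin essential extension.
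\end{defn}

Thinness is the complete normality condition of lattice theory. It passes to smaller idempotents. By distributivity, the join of two disjoint thin idempotents is thin.

\begin{lem}\label{fork}
Every $\langle x_n,t_n\rangle$ is thin. If $e_\varphi$ is thin, then there are no sequences $(y_n)$, $(z_n)$ such that $D_n=d_X(y_n,z_n)$ satisfies
$$
\varphi(y_n)+\varphi(z_n)=o(D_n),\qquad D_n=o(|y_n|).
$$
\end{lem}
\begin{proof}
By (\ref{meet}), two elements below $\langle x_n,t_n\rangle$ have the form $a=\langle x_n,u_n\rangle$ and $b=\langle x_n,v_n\rangle$. To get $a'$, replace $u_n$ by $|x_n|$ when $u_n>v_n$. To get $b'$, replace $v_n$ by $|x_n|$ when $u_n\leq v_n$.

Suppose that the sequences in the second claim exist. We may assume that both are sparse. Take $a=\langle y_n,\varphi(y_n)\rangle$ and $b=\langle z_n,\varphi(z_n)\rangle$, and let $\alpha,\beta$ be weights of $a',b'$. The weight of $b$ at $y_n$ is $\gtrsim D_n$, so $a\leq b\vee a'$ forces $\alpha(y_n)\lesssim\varphi(y_n)$. Likewise $\beta(z_n)\lesssim\varphi(z_n)$. Then $(\alpha+\beta)(y_n)\lesssim D_n=o(|y_n|)$, so $a'\wedge b'\neq0$, a contradiction.
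\end{proof}

\begin{lem}\label{maximal}
Every $\langle x_n,1\rangle$ is a maximal thin idempotent. Every maximal thin idempotent is of type I.
\end{lem}
\begin{proof}
Let $A=\{x_n\}$, and let $e_\varphi$ be a proper essential extension of $\langle A\rangle=\langle x_n,1\rangle$. There is a sparse sequence $(y_n)$ with $\varphi(y_n)=o(d_X(y_n,A))$. The element $\langle y_n,\varphi(y_n)\rangle\leq e_\varphi$ is non-zero, so it meets $\langle A\rangle$. By (\ref{meet}), $d_X(y_n,A)=o(|y_n|)$ along a subsequence. Let $z_n\in A$ be nearest to $y_n$. As $\varphi$ is bounded on $A$, Lemma \ref{fork} shows that $e_\varphi$ is not thin.

Now let $e=e_\varphi$ be thin and not of type I. For $n\geq\varphi(o)$ put $A_n=\{\varphi\leq n\}$. Since $\langle A_n\rangle<e$, there is $w_n$ with $d_X(w_n,A_n)>4n\varphi(w_n)$. We use the usual point-picking argument. Starting at $w=w_n$, move to a point within distance $n\varphi(w)$ at which $\varphi$ is less than $\varphi(w)/2$, and repeat as long as possible. The process stops because $\varphi\geq1$, and the total displacement is at most $2n\varphi(w_n)$. The final point $x_n$ and the number $t_n=\varphi(x_n)$ satisfy
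$$
t_n>n,\qquad|x_n|>2nt_n,\qquad\varphi(x)\geq t_n/2\ \text{ if }\ d_X(x,x_n)\leq nt_n.
$$
Restrict $n$ to an infinite set on which $(x_n)$ is sparse.

We claim that for some $\varepsilon\in(0,1)$ and all $n$,
\begin{equation}\label{cone}
\varphi(x)\geq\varepsilon d_X(x,x_n)\quad\text{if}\quad d_X(x,x_n)\leq\varepsilon|x_n|.
\end{equation}
Otherwise there are $n_k$ and $z_k$ such that $D_k=d_X(z_k,x_{n_k})$ satisfies $\varphi(z_k)=o(D_k)$ and $D_k=o(|x_{n_k}|)$. Then $D_k\to\infty$, so $n_k\to\infty$. For each $k$, either $D_k>n_kt_{n_k}$ or $t_{n_k}\leq2\varphi(z_k)$. Thus $t_{n_k}=o(D_k)$, contrary to Lemma \ref{fork}.

Let $Z$ be the complement of the union of the balls in (\ref{cone}); it contains $o$. Put $\psi(x)=\inf_{z\in Z}[\varphi(z)+d_X(x,z)]$ and $p=\langle x_n,1\rangle$. Then $e_\psi\leq e$, and $e\leq e_\psi\vee p$ by (\ref{cone}). Also $e_\psi\wedge p=0$ by (\ref{meet}), as $\psi(x_n)\geq\varepsilon|x_n|$. So $e\vee p=e_\psi\vee p$ is thin. It differs from $e$ because $t_n\to\infty$.

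If $c\leq e\vee p$ and $c\wedge e=0$, then $c\leq p$, so $c=\langle x_n,u_n\rangle$. By (\ref{meet}), $u_n+t_n\gtrsim|x_n|$. As $t_n=o(|x_n|)$, we get $c=0$. Thus $e\vee p$ is an essential extension, and $e$ is not maximal.
\end{proof}

\begin{thm}\label{descent}
For arbitrary metric spaces $X$ and $Y$, every isomorphism $M(X)\to M(Y)$ descends to an isomorphism $M_c(X)\to M_c(Y)$.
\end{thm}
\begin{proof}
We claim that $e_\varphi\leq_ce_\psi$ if and only if every maximal thin idempotent below $e_\varphi$ lies below $e_\psi$. The condition is necessary, since such idempotents are of type I. If $e_\varphi\not\leq_ce_\psi$, take a sparse sequence on which $\varphi$ is bounded and $\psi\to\infty$. Then $\langle x_n,1\rangle$ violates the condition.

By Theorem \ref{normal}, $s\leq_ct$ if and only if $s^*s\leq_c(s\wedge t)^*(s\wedge t)$. So $\leq_c$ is defined in terms of the multiplication alone.
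\end{proof}

\begin{cor}
If $X$ and $Y$ are proper and $M(X)\cong M(Y)$, then the Higson coronas $\nu X$ and $\nu Y$ are homeomorphic.
\end{cor}
\begin{proof}
This is a Wallman-type argument. Let $\nu A$ be the trace on $\nu X$ of the closure of $A$ in the Higson compactification. We have $[A]\leq[B]$ if and only if $\nu A\subset\nu B$ \cite{M1}, and $A,B$ diverge if and only if $\nu A\cap\nu B=\emptyset$ \cite{DKU}. By Theorem \ref{descent} and Lemma \ref{typeI}, there is a bijection $\Phi$ between the traces for $X$ and for $Y$ that preserves inclusion and disjointness. Traces form a base for the closed sets, and each point has arbitrarily small neighborhoods that are traces.

Given $p\in\nu X$, choose by compactness a point $q$ lying in $\Phi(\nu A)$ for all such neighborhoods $\nu A$ of $p$. If $p\notin\nu B$, then one of them misses $\nu B$, so $q\notin\Phi(\nu B)$. If $q\notin\Phi(\nu B)$, take a trace $\Phi(\nu B')\ni q$ disjoint from $\Phi(\nu B)$. Then $p\in\nu B'$, so $p\notin\nu B$. Thus $p\in\nu B$ is equivalent to $q\in\Phi(\nu B)$. By symmetry $p\mapsto q$ is a bijection, hence a homeomorphism.
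\end{proof}

Vignati \cite{V} proved that, under the axioms $\mathrm{OCA}$ and $\mathrm{MA}_{\aleph_1}$, uniformly locally finite spaces with homeomorphic Higson coronas are coarsely equivalent. So, under these axioms, $M(X)$ determines the coarse type of such a space. Nothing below uses additional axioms.

\section{Isomorphisms from radial maps}

\begin{defn}
A map $F:X\to Y$ is \emph{radial} if $Y$ lies in a bounded neighborhood of $F(X)$ and
$$
(Fx|Fy)=\theta((x|y))+O(1)
$$
for some bi-Lipschitz homeomorphism $\theta$ of $[0,\infty)$. If $\theta(t)=\lambda t$, i.e., $d_Y(Fx,Fy)=\lambda d_X(x,y)+O(1)$, then $F$ is a \emph{rough similarity}. If also $\lambda=1$, it is an \emph{almost isometry}.
\end{defn}

A rough similarity exists exactly when the Gromov--Hausdorff distance between $(X,\lambda d_X)$ and $Y$ is finite for some $\lambda>0$. For $\theta=\id$ the isomorphism below is that of \cite{M1}.

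\begin{prop}\label{radial}
A radial map $F$ between arbitrary metric spaces induces isomorphisms $F_*:M(X)\to M(Y)$ and $F_*:M_c(X)\to M_c(Y)$, with $F_*[A]=[FA]$. Two radial maps induce the same isomorphism if and only if they are at bounded distance from each other.
\end{prop}
\begin{proof}
As $d_X(x,y)$ is the sum of the non-negative numbers $|x|-(x|y)$ and $|y|-(x|y)$, the map $F$ is a quasi-isometry. A coarse inverse $G$ is radial, with the function $\theta^{-1}$. Set $F_*[\varphi,f]=[\varphi\circ G,FfG]$. This pair is admissible by (\ref{adm2}). By Theorem \ref{normal}(1), $F_*$ is a well-defined homomorphism with inverse $G_*$, and it is not affected by bounded changes of $F$ and $G$. It clearly preserves $\leq_c$.

If $d_Y(Fx_n,\tilde Fx_n)\to\infty$, then the norms of these points tend to infinity. For a sufficiently thinned out subsequence $A$, the sets $FA$ and $\tilde FA$ diverge, so $F_*[A]\neq\tilde F_*[A]$.
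\end{proof}

\section{Rays in hyperbolic spaces}

Let $X$ be proper, geodesic and hyperbolic, and let $\bar X=X\cup\partial X$ be its Gromov compactification. We use the standard facts from \cite[III.H.3]{BH}. The Gromov product extends to $\bar X$ and is continuous up to $O(1)$. A sequence $a_n$ converges to $\xi\in\partial X$ if and only if $(a_n|\xi)\to\infty$. For some $\delta$ we have $(a|b)\geq\min\{(a|c),(c|b)\}-\delta$ on $\bar X$, and hence
\begin{equation}\label{H}
(a|c)>(b|c)+\delta\quad\Longrightarrow\quad|(a|b)-(b|c)|\leq\delta.
\end{equation}
Suppose that finitely many sequences converge to boundary points, and no term equals one of the limits. By (\ref{H}) we can pass to a subsequence of indices so that, for any two of the sequences, possibly equal,
\begin{equation}\label{thinning}
|(a_k|b_l)-(a_k|\lim b)|\leq\delta\quad\text{for }k<l.
\end{equation}

For each $z\in\bar X$ fix a unit speed geodesic $t\mapsto z(t)$ from $o$ to $z$. For a non-empty $Z\subset\bar X$, let the \emph{star} $\St Z\subset X$ be the union of these geodesics over $z\in Z$. Hyperbolicity gives the first formula below. The second follows from it by minimizing $|x|+t-2(x|z(t))$:
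\begin{align}
(z(t)|a)&=\min\{t,(z|a)\}+O(1),\label{ray}\\
d_X(x,\St Z)&=|x|-\sup_{z\in Z}(x|z)+O(1).\label{star}
\end{align}
The constants here depend only on $\delta$. In particular, $[\St\St Z]=[\St Z]$. Put $r_\xi=[\St\{\xi\}]$ for $\xi\in\partial X$. By (\ref{ray}) and (\ref{star}), $r_\xi\leq[\St Z]$ if and only if $\xi$ lies in the closure $\bar Z$. In that case the ray to $\xi$ lies in a neighborhood of $\St Z$ whose radius depends only on $\delta$.

\begin{defn}
An unbounded proper geodesic hyperbolic space $X$ is \emph{bushy} if there is $K$ such that
\begin{itemize}
\item[(b1)] for each $x\in X$ there is $\xi_x\in\partial X$ with $(x|\xi_x)\geq|x|-K$;
\item[(b2)] for each $\xi\in\partial X$ and $t\geq0$ there is $\eta\in\partial X$ with $|(\xi|\eta)-t|\leq K$.
\end{itemize}
\end{defn}

In other words, $X$ is visual and $\partial X$ is uniformly perfect. In this section and the next, $X$ and $Y$ are bushy. Say that an idempotent $a\in M_c(X)$ \emph{controls} an idempotent $b$ if $sb$ is an idempotent for every $s$ with $sa=a$.

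\begin{lem}\label{control}
For non-empty $A,B\subset X$, the idempotent $[A]$ controls $[B]$ if and only if $[B]\leq[\St A]$.
\end{lem}
\begin{proof}
Let $[B]\leq[\St A]$, and let $(\varphi,f)$ represent an element $s$ with $s[A]=[A]$. Then $\varphi$ and $d_X(f,\id)$ are bounded on $A$. Let $W$ be a set on which $\varphi+d_X(\cdot,B)$ is bounded. By (\ref{star}), each $x\in W$ has $(x|a)\geq|x|-O(1)$ for some $a\in A$. By (\ref{adm2}), $(fx|a)\geq|x|-O(1)$ and $|fx|=|x|+O(1)$. Hence $(fx|x)\geq|x|-O(1)$, and $d_X(f,\id)$ is bounded on $W$. So $s[B]$ is an idempotent.

Conversely, let $x_n\in B$ satisfy $d_X(x_n,\St A)\to\infty$. We may assume that $x_n\to\zeta\in\partial X$, and that $|x_n|-(x_n|\zeta)$ either is bounded or tends to infinity. It suffices to find, along a subsequence, points $y_n$ with $d_X(x_n,y_n)\to\infty$ such that the identity of $A$ together with $x_n\mapsto y_n$ is a partial almost isometry.

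In the first case $x_n$ is at bounded distance from $\zeta(|x_n|)$, so $\zeta\notin\bar A$. By (b2) there is another boundary point $\zeta'\notin\bar A$. Take $y_n=\zeta'(|x_n|)$. The products $(x_n|a)$ and $(y_n|a)$, $a\in A$, are bounded, and $(y_n|y_m)=(x_n|x_m)+O(1)$.

In the second case put $T_n=\sup\{(x_n|z):z\in A\cup\{\zeta\}\}$, so that $|x_n|-T_n\to\infty$. By (b1), (b2) and (\ref{ray}), for large $n$ there is $y_n$ with $|y_n|=|x_n|$ and
$$
T_n+\delta<(x_n|y_n)\leq T_n+O(1).
$$
Then $d_X(x_n,y_n)\to\infty$. By (\ref{H}), $(y_n|z)=(x_n|z)+O(1)$ for $z\in A\cup\{\zeta\}$. In particular $y_n\to\zeta$, and (\ref{thinning}) gives $(y_n|y_m)=(x_n|x_m)+O(1)$ along a subsequence.
\end{proof}

An injective map $v:Z\to\partial X$, $Z\subset\partial X$, is \emph{tame} if $(v\xi|v\eta)=(\xi|\eta)+O(1)$ for $\xi\neq\eta$. For trees, the passage from such maps to metrics on the double appears in \cite{M4}.

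\begin{prop}\label{boundary}
For every isomorphism $\Phi:M_c(X)\to M_c(Y)$ there is a homeomorphism $h:\partial X\to\partial Y$ such that $\Phi[\St Z]=[\St hZ]$ for all non-empty $Z\subset\partial X$. If $v$ is tame, then so is $hvh^{-1}$.
\end{prop}
\begin{proof}
By Lemmas \ref{typeI} and \ref{control}, $\Phi$ commutes with the operation $[A]\mapsto[\St A]$. Call its fixed points starlike. Every unbounded set accumulates at the boundary, so the minimal non-zero starlike idempotents are exactly the $r_\xi$. Hence $\Phi(r_\xi)=r_{h\xi}$ for a bijection $h$. Next, $[\St Z]$ is the least starlike idempotent above all $r_\xi$, $\xi\in Z$. So $\Phi[\St Z]=[\St hZ]$. As $r_\xi\leq[\St Z]$ means that $\xi\in\bar Z$, the map $h$ is a homeomorphism.

Let $v$ be tame on $Z$. Write each point of $\St Z$ as $\xi(t)$, $\xi\in Z$, and send it to $(v\xi)(t)$. By (\ref{ray}) this is a partial almost isometry $u$, and $[u]r_\xi[u]^*=r_{v\xi}$. So $\Phi[u]=[w]$, where $w$ is a partial almost isometry on $\St hZ$ with $[w]r_{h\xi}[w]^*=r_{hv\xi}$. Then $w((h\xi)(t))\to hv\xi$ as $t\to\infty$. Passing to the limit in the Gromov products shows that $hvh^{-1}$ is tame.
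\end{proof}

\section{Isomorphisms for bushy spaces}

\begin{lem}\label{theta}
For $h$ as in Proposition \ref{boundary}, there is a bi-Lipschitz homeomorphism $\theta$ of $[0,\infty)$ such that $(h\xi|h\eta)=\theta((\xi|\eta))+O(1)$ for all $\xi\neq\eta$.
\end{lem}
\begin{proof}
By compactness, $(\xi_n|\eta_n)\to\infty$ if and only if $(h\xi_n|h\eta_n)\to\infty$. Fix $\omega\in\partial X$, and choose points $\omega_t\in\partial X$ with $|(\omega|\omega_t)-t|\leq K$. Put
$$
\theta_0(t)=(h\omega|h\omega_t),\qquad E(\xi,\eta)=|(h\xi|h\eta)-\theta_0((\xi|\eta))|.
$$
We show in three steps that $E$ is bounded.

First, fix $\zeta\in\partial X$. If $(\zeta|\eta_n)-t_n$ is bounded, then so is $(h\zeta|h\eta_n)-\theta_0(t_n)$. Otherwise we may assume that the latter tends to infinity in absolute value, and then $t_n\to\infty$. By (\ref{thinning}), the map $\zeta\mapsto\omega$, $\eta_n\mapsto\omega_{t_n}$ is tame along a subsequence. This contradicts Proposition \ref{boundary}. Thus $E(\zeta,\cdot)$ is bounded for each $\zeta$. Taking $\zeta=\omega$, we also get
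\begin{equation}\label{Lip}
|\theta_0(t)-\theta_0(t')|\lesssim1+|t-t'|.
\end{equation}

Second, by the Baire theorem, one of the sets $\{\zeta:\sup_\eta E(\zeta,\eta)\leq N\}$ is dense in a non-empty open set $U\subset\partial X$. By (\ref{H}) and (\ref{Lip}), $E(\zeta,\eta)$ is bounded for $\zeta\in U$ and $\eta\neq\zeta$.

Third, suppose that $E(\xi_n,\eta_n)\to\infty$. Then $\tau_n=(\xi_n|\eta_n)\to\infty$, and we may assume that $\xi_n,\eta_n\to\zeta$. By the first step, $\xi_n,\eta_n\neq\zeta$ for large $n$. We may also assume that $\sigma_n=(\xi_n|\zeta)\geq(\eta_n|\zeta)$. Then $(\eta_n|\zeta)=\min\{\sigma_n,\tau_n\}+O(1)$.

We copy this configuration into $U$. Fix $\zeta'\in U$ and $L>2K+\delta$. Choose $\xi'_n$ with $(\xi'_n|\zeta')$ within $K$ of $\sigma_n$. Choose $\eta'_n$ with $(\xi'_n|\eta'_n)$ within $K$ of $\tau_n+L$ if $\tau_n\geq\sigma_n$, and within $K$ of $\tau_n-L$ otherwise. By (\ref{H}), $(\eta'_n|\zeta')=\min\{\sigma_n,\tau_n\}+O(1)$. By (\ref{thinning}), the map $\xi_n\mapsto\xi'_n$, $\eta_n\mapsto\eta'_n$ is tame along a subsequence. So Proposition \ref{boundary} and (\ref{Lip}) give $E(\xi_n,\eta_n)=E(\xi'_n,\eta'_n)+O(1)$. This is bounded, since $\xi'_n\in U$ for large $n$, a contradiction.

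It remains to adjust $\theta_0$. The same argument for $\Phi^{-1}$ gives a function $\theta_1$ satisfying (\ref{Lip}), with $\theta_1(\theta_0(t))=t+O(1)$. Hence $|t-t'|\lesssim1+|\theta_0(t)-\theta_0(t')|$. For $t'>t+L$ we have $(\omega_t|\omega_{t'})=t+O(1)$, so
$$
\theta_0(t')\geq\min\{(h\omega|h\omega_t),(h\omega_t|h\omega_{t'})\}-O(1)\geq\theta_0(t)-O(1).
$$
Thus, for a large $N$, the increments $\theta_0(kN+N)-\theta_0(kN)$ are at least $1$ and bounded. Let $\theta$ interpolate the values $\theta_0(kN)-\theta_0(0)$ linearly.
\end{proof}

The following extension of a boundary map is a variant of that of Bonk and Schramm \cite{BS}.

\begin{lem}\label{extend}
If a bijection $h:\partial X\to\partial Y$ satisfies the conclusion of Lemma \ref{theta}, then $Fx=(h\xi_x)(\theta(|x|))$ is a radial map, and $F_*r_\xi=r_{h\xi}$.
\end{lem}
\begin{proof}
By (b1) and (\ref{ray}), $(x|y)=\min\{|x|,|y|,(\xi_x|\xi_y)\}+O(1)$. Since $\theta$ is increasing and Lipschitz, (\ref{ray}) gives $(Fx|Fy)=\theta((x|y))+O(1)$. For $x=\xi(t)$ we have $(\xi_x|\xi)\geq t-O(1)$, so $Fx$ is at bounded distance from $(h\xi)(\theta(t))$. This gives the last claim and, by (b1) for $Y$, the coarse surjectivity of $F$.
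\end{proof}

\begin{thm}\label{spatial}
Let $X$ and $Y$ be bushy. Every isomorphism $M(X)\to M(Y)$, and every isomorphism $M_c(X)\to M_c(Y)$, equals $F_*$ for a radial map $F:X\to Y$, which is unique up to bounded distance.
\end{thm}
\begin{proof}
Uniqueness is in Proposition \ref{radial}. Let $\Phi:M_c(X)\to M_c(Y)$ be an isomorphism, and let $F$ be given by Lemmas \ref{theta} and \ref{extend}. The automorphism $\Psi=F_*^{-1}\Phi$ fixes each $r_\xi$, hence each $[\St Z]$, $Z\subset\partial X$.

We claim that every unbounded set contains an unbounded set $A$ with $\Psi[A]=[A]$. Take a sequence $x_n\to\zeta\in\partial X$ in the given set, such that $|x_n|-(x_n|\zeta)$ either is bounded or tends to infinity. Put $\xi_n=\zeta$ in the first case and $\xi_n=\xi_{x_n}$ in the second. Choose $\eta_n$ with $|(\eta_n|\xi_n)-|x_n||\leq K$.

In the second case $(\xi_n|\zeta)=(x_n|\zeta)+O(1)$. Pass to a subsequence on which $(x_n|\zeta)$ increases and (\ref{thinning}) holds. Then $(\xi_n|\xi_m)\leq(x_n|\zeta)+O(1)$ for $m\neq n$. By (\ref{H}), the same bound holds for $(\eta_n|\xi_m)$ when $n$ is large. So in both cases we may assume that $\sup_m(\eta_n|\xi_m)=|x_n|+O(1)$. For $H=\St\{\xi_n\}$, formulas (\ref{ray}) and (\ref{star}) give
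\begin{equation}\label{teeth}
d_X(\eta_n(t),H)=\max\{t-|x_n|,0\}+O(1).
\end{equation}

Let $A=\{x_n\}$ and $T=\{\eta_n(t):t\geq|x_n|,\ n\in\mathbb N\}$. By (\ref{teeth}), $[T]$ is the least type I idempotent with $[T]\vee[H]\geq[\St\{\eta_n\}]$. Hence $\Psi$ fixes $[T]$. As $x_n$ is at bounded distance from $\eta_n(|x_n|)$, (\ref{teeth}) also gives $[T][H]=[A]$. This proves the claim.

If $\Psi(e)\not\leq e$ for an idempotent $e$, there is a sequence on which the weight of $\Psi(e)$ is bounded and that of $e$ tends to infinity. For a subsequence $A$ given by the claim, $\Psi[A]=[A]\leq\Psi(e)$. Then $[A]\leq e$, a contradiction. So $\Psi(e)\leq e$, and likewise $\Psi^{-1}(e)\leq e$. Thus $\Psi$ fixes all idempotents, and $\Psi=\id$ by Proposition \ref{fund}.

Now let $\Phi:M(X)\to M(Y)$ be an isomorphism. By Theorem \ref{descent} and the above, there is a radial $F$ such that $\Psi=F_*^{-1}\Phi$ induces the identity on $M_c(X)$. Then $\Psi$ fixes each $\langle A\rangle$, the least idempotent in its coarse class.

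Given $\langle x_n,t_n\rangle$, let $B$ consist of the points $x_n(|x_n|-t_n/2)$. Then $d_X(x_n,B)\asymp t_n$, so $\langle x_n,t_n\rangle=\langle B\rangle\wedge\langle x_n,1\rangle$ by (\ref{meet}). Hence $\Psi$ fixes $\langle x_n,t_n\rangle$. These elements determine the order: if $e_\varphi\not\leq e_\psi$, there is a sparse sequence with $\varphi(x_n)=o(\psi(x_n))$, and $\langle x_n,\varphi(x_n)\rangle$ lies below $e_\varphi$ but not below $e_\psi$. So $\Psi$ fixes all idempotents, and again $\Psi=\id$.
\end{proof}

\section{Hyperbolic groups}

\begin{prop}\label{cocompact}
Let $X$ and $Y$ be proper geodesic hyperbolic spaces, each having at least three boundary points and a properly discontinuous cocompact isometric group action. Then they are bushy, and every radial map $F:X\to Y$ is a rough similarity. If $Y=X$, it is an almost isometry.
\end{prop}
\begin{proof}
Write $(a|b)_x$ for the product based at $x$. By cocompactness there is $C$ such that, for each $x$, some three boundary points have mutual products at most $C$ at $x$. For any $a\in\bar X$, at most one of them has product greater than $C+\delta$ with $a$ at $x$. So one of them, $\eta$, has both $(o|\eta)_x$ and $(a|\eta)_x$ at most $C+\delta$. Now
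$$
(a|\eta)=(a|\eta)_x+|x|-(o|a)_x-(o|\eta)_x+O(1).
$$
Taking $a=x$ gives (b1). Taking $a=\xi$ and $x=\xi(t)$ gives (b2).

By Coornaert's theorem \cite[Th\'eor\`eme 7.2]{Coo}, the number of orbit points in $X$ with $|x|\leq R$ is $\asymp e^{v_XR}$ for some $v_X>0$, and similarly for $Y$. Since $F$ is a quasi-isometry with $|Fx|=\theta(|x|)+O(1)$, we get $e^{v_XR}\asymp e^{v_Y\theta(R)}$. So $\theta(R)=(v_X/v_Y)R+O(1)$.
\end{proof}

From now on groups are finitely generated and carry word metrics. By Proposition \ref{radial}, a group and its Cayley graph have the same semigroups.

\begin{prop}\label{detect}
If $\Gamma$ is hyperbolic and $M_c(\Lambda)\cong M_c(\Gamma)$, then $\Lambda$ is hyperbolic.
\end{prop}
\begin{proof}
Let $\Phi:M_c(\Lambda)\to M_c(\Gamma)$ be an isomorphism. We identify geodesics with their sets of vertices. A \emph{splitting} of a set $Z$ is a partition into two diverging sets $U,V$. It \emph{separates} $P$ from $Q$ if $[P]\leq[U]$ and $[Q]\leq[V]$. Every decomposition of $[Z]$ as a join of two disjoint type I idempotents comes from a splitting, so $\Phi$ respects these notions. A \emph{$C$-chain} is a sequence of distinct points with steps of length at most $C$. The \emph{$C$-components} of a set are the classes of points joined by such chains within the set.

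Suppose that $\Lambda$ is not hyperbolic. Then there are geodesic triangles $\Delta_n$ with sides $G^1_n=[p_n,q_n]$, $G^2_n=[q_n,w_n]$, $G^3_n=[w_n,p_n]$, and points $m_n\in G^1_n$ at distance at least $n$ from $G^2_n\cup G^3_n$. Translating them, we may assume that
\begin{equation}\label{apart}
\min_{y\in\Delta_{n+1}}|y|>\max_{y\in\Delta_n}|y|+n.
\end{equation}
For $S\subset\mathbb N$, let $\Delta_S,G^i_S,P_S,Q_S,W_S$ be the unions over $n\in S$ of the triangles, sides and vertices. Up to finite sets, the splittings of $\Delta_S$ and of $G^i_S$ are those given by partitions of $S$.

\emph{Step 1: blocks.} Let $\Phi[\Delta_{\mathbb N}]=[D]$. Every infinite subset of $\Delta_{\mathbb N}$ splits into two infinite sets, so the same is true for $D$. An infinite $C$-chain has no such splitting. By K\"onig's lemma, all $C$-components of $D$ are therefore finite. Let $B_k$ be the union of the $k$-components of $D$ that contain a point with $|x|\leq k$, and put $D_k=B_k\setminus B_{k-1}$, with $B_0=\emptyset$. These \emph{blocks} are finite, partition $D$, and satisfy $d_\Gamma(D_k,D_l)>\min\{k,l\}$ for $k\neq l$. So every partition of the set of blocks gives a splitting of $D$.

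Every type I idempotent below $[P_{\mathbb N}]$ is some $[P_S]$, and similarly for the other vertices. Shrinking $S$ three times, we find an infinite $S$ such that $\Phi[P_S],\Phi[Q_S],\Phi[W_S]$ are represented by sets $P',Q',W'\subset D$, each with at most one point in every block. Represent $\Phi[G^i_S]$ by a set $A^i\subset D$ that contains the corresponding two of these sets, and put $D'=A^1\cup A^2\cup A^3$.

Only finitely many blocks meet $D'$ and miss $P'$, since no infinite part of a splitting of $\Delta_S$ diverges from $P_S$. The same holds for $Q'$ and $W'$. Discarding finitely many points, we may assume that each block $D_k$ meeting $D'$ contains exactly one point $p'_k$, $q'_k$, $w'_k$ of $P'$, $Q'$, $W'$, respectively. Below we consider only such $k$.

For an infinite set $T$ of these indices, the part of $D'$ in the blocks from $T$ represents $\Phi[\Delta_{S(T)}]$ for some infinite $S(T)\subset S$. Taking meets, we see that the parts of $A^1,P',Q'$ in these blocks represent the images of $[G^1_{S(T)}],[P_{S(T)}],[Q_{S(T)}]$.

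\emph{Step 2: chains.} There is $C$ such that, for all $k$, the points $p'_k$ and $q'_k$ are joined by a $C$-chain in $A^1\cap D_k$. Otherwise there are an infinite $T$ and numbers $C_k\to\infty$, $k\in T$, such that the $C_k$-component of $p'_k$ in $A^1\cap D_k$ misses $q'_k$. These components give a splitting of the part of $A^1$ in the blocks from $T$. Hence some splitting of $G^1_{S(T)}$ separates $P_{S(T)}$ from $Q_{S(T)}$, which is impossible.

\emph{Step 3: geodesics.} We claim that a geodesic $[p'_k,q'_k]$ lies in a neighborhood of $A^1\cap D_k$ of radius independent of $k$. Otherwise, along a subsequence, there are $c_k\in[p'_k,q'_k]$ with $R_k=d_\Gamma(c_k,A^1\cap D_k)\to\infty$.

Fix $\varepsilon>0$ with $e^{\varepsilon\delta}\leq\sqrt2$, and put $\varrho(x,y)=e^{-\varepsilon(x|y)_{c_k}}$. Then $\varrho(x,y)\leq\sqrt2\max\{\varrho(x,z),\varrho(z,y)\}$. This implies Frink's inequality \cite{Frink},
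$$
\varrho(z_0,z_N)\leq2\sum_{i<N}\varrho(z_i,z_{i+1}),
$$
by induction on $N$: remove a step so that each remaining part carries at most half of the sum. Apply it to the chain from Step 2. If $N_j$ points of the chain are at distance $j$ from $c_k$, then
$$
1=\varrho(p'_k,q'_k)\leq2e^{\varepsilon C}\sum_{j\geq R_k}N_je^{-\varepsilon j}.
$$
So, for large $k$, there are $j_k\geq R_k$ and a set $E_k\subset A^1\cap D_k$ of at least $e^{\varepsilon j_k/2}$ points at distance $j_k$ from $c_k$.

Choose integers $L_k\to\infty$ so slowly that $|z|\geq L_k$ on $E_k$, and the sphere of radius $L_k$ has at most $j_k$ points. Keeping at least a fraction $1/j_k$ of $E_k$, we may assume that $z(L_k)$ is the same for all $z\in E_k$. Then the mutual products on $E_k$ are at least $L_k$. Passing to a subsequence, we may assume that all points of $E_k$ tend to one point $\zeta\in\partial\Gamma$, and that $p'_k\to\zeta'\in\partial\Gamma$.

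Each of the four functions $|z|$, $(z|p'_k)$, $(z|\zeta)$, $(z|\zeta')$ varies by $O(j_k)$ on $E_k$. So there is a subset of $E_k$ with $\gtrsim e^{\varepsilon j_k/2}j_k^{-5}$ points on which each of them varies by at most $1$. This number tends to infinity, so the subset contains points $x_k,y_k$ with $d_\Gamma(x_k,y_k)\to\infty$. By (\ref{thinning}), for $k$ in some infinite set $T$, the map $u:p'_k\mapsto p'_k$, $x_k\mapsto y_k$ is a partial almost isometry. The element $[u]$ is not an idempotent.

On the other hand, $\Phi^{-1}[u]=[v]$, where $v$ is a partial almost isometry between subsets of $G^1_{S(T)}$ that moves the points of $P_{S(T)}$ a bounded distance. Let $y\in G^1_n$ lie in its domain. As $|vy|=|y|+O(1)$, condition (\ref{apart}) gives $vy\in G^1_n$ for large $n$. Since $d_\Lambda(vy,p_n)=d_\Lambda(y,p_n)+O(1)$, we get $d_\Lambda(vy,y)=O(1)$. So $[v]$ is an idempotent. This contradiction proves the claim.

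\emph{Step 4.} Steps 2 and 3 apply equally to $A^2$ and $A^3$. Let $Z'=\bigcup_k[p'_k,q'_k]$. Then $[Z']\leq[A^1]$, and $[Z']\leq[A^2\cup A^3]$ because triangles in $\Gamma$ are thin. By Step 3 these geodesics leave every bounded set, so no splitting of $Z'$ separates $P'$ from $Q'$.

However, $\Phi^{-1}[Z']=[Z]$, where $Z\subset G^1_S$ lies in a bounded neighborhood of $G^2_S\cup G^3_S$, and $[P_S],[Q_S]\leq[Z]$. Then $d_\Lambda(m_n,Z)\to\infty$. Cutting each $G^1_n$ at $m_n$ gives a splitting of $Z$ that separates $P_S$ from $Q_S$, a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $\Gamma$ be a non-elementary hyperbolic group and $\Lambda$ a finitely generated group, with arbitrary word metrics. The following are equivalent:
\begin{enumerate}
\item $M(\Gamma)\cong M(\Lambda)$;
\item $M_c(\Gamma)\cong M_c(\Lambda)$;
\item for some $\lambda>0$, the Gromov--Hausdorff distance between $(\Gamma,\lambda d_\Gamma)$ and $(\Lambda,d_\Lambda)$ is finite.
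\end{enumerate}
Every isomorphism in {\rm(1)} or {\rm(2)} is induced by a rough similarity, unique up to bounded distance. All automorphisms of $M(\Gamma)$ and of $M_c(\Gamma)$ are inner. In both cases they form the group of almost isometries of $\Gamma$ modulo bounded distance.
\end{thm}
\begin{proof}
Proposition \ref{radial} gives (3)$\Rightarrow$(1), and Theorem \ref{descent} gives (1)$\Rightarrow$(2). Assume (2). By Proposition \ref{detect}, $\Lambda$ is hyperbolic.

Three rays in $\Gamma$ with distinct endpoints are isometric and diverge pairwise. Hence there are partial almost isometries $u_1,u_2,u_3$ on an unbounded set $B\subset\Lambda$ with pairwise diverging images. If $\Lambda$ were elementary, it would lie in a bounded neighborhood of a geodesic line. As $|u_ib|=|b|+O(1)$, two of the three points $u_ib$ would then be at bounded distance for each $b$, a contradiction.

So Theorem \ref{spatial} and Proposition \ref{cocompact} apply to the two Cayley graphs. They give (3) and the description of the isomorphisms. If $\Lambda=\Gamma$, then $F$ is an almost isometry, and $F_*$ is conjugation by the invertible element $[1,F]$.
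\end{proof}

\section{Examples}

\begin{example}
Let $\mathbb F_n$ and $\mathbb F_m$, $n,m\geq2$, be free groups with the standard generators, and put $q=2n-1$, $p=2m-1$. Then $M(\mathbb F_n)\cong M(\mathbb F_m)$ if and only if $\lambda=\log q/\log p$ is rational. For instance, $M(\mathbb F_2)$ is isomorphic to $M(\mathbb F_5)$, but not to $M(\mathbb F_3)$.

Indeed, by the results above, an isomorphism exists exactly when some bijection $h$ of the boundaries satisfies $(h\xi|h\eta)=\lambda(\xi|\eta)+O(1)$. This means that $h$ is bi-Lipschitz for the metrics $q^{-(\xi|\eta)}$ and $p^{-(\xi|\eta)}$.

If $\lambda$ is rational, then $p$ and $q$ are powers of one integer $r$. The boundaries are bi-Lipschitz equivalent to $q+1$ and $p+1$ copies of the $r$-adic Cantor set. One copy can be cut into $r$ copies, and $q+1\equiv p+1\equiv2\pmod{r-1}$. So both boundaries are equivalent to two copies.

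For the converse we use the measure linearity argument of Cooper and Pignataro \cite{CP}. For some integer $c$, the image of a cylinder $B$ of level $k\geq1$ consists of a bounded number $N(B)$ of cylinders of level $l(k)=\lceil\lambda k\rceil+c$. The density $\varrho(B)=N(B)q^kp^{-l(k)}$ is bounded, and is the average of the densities of the children of $B$. The ratio of the density of a child to that of its parent takes finitely many values. So, if $\varrho(B)$ is close enough to $\sup\varrho$, all descendants of $B$ have the density $\varrho(B)$. Two of them, at levels $k\neq k'$, have the same $N$. Then $q^{k-k'}=p^{l(k)-l(k')}$.
\end{example}

\begin{example}
Radial maps in Theorem \ref{spatial} cannot be replaced by rough similarities. Let $X$ be the $3$-regular tree, and let $\theta$ be a bi-Lipschitz homeomorphism of $[0,\infty)$ that is not at bounded distance from a linear function. Let $Y$ be the same tree, stretched so that each point $x$ is at distance $\theta(|x|)$ from $o$. Both spaces are bushy and the identity map is radial, so $M(X)\cong M(Y)$. But a maximal $1$-separated set in the $R$-ball of $Y$ has $\asymp2^{\theta^{-1}(R)}$ points, so $X$ and $Y$ are not roughly similar.
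\end{example}

\begin{example}\label{sparse-ex}
In general $M(X)$ does not determine even the quasi-isometry class of $X$. Let $X=\{0\}\cup\{4^n:n\in\mathbb N\}$ and $Y=\{0\}\cup\{16^n:n\in\mathbb N\}$. For closed subsets of the half-line all elements of the semigroup are idempotents \cite{M1}. So, by (\ref{meet}), $M(X)$ consists of the elements $\langle4^n,t_n\rangle$, and $\langle4^n,t_n\rangle\mapsto\langle16^n,t_n^2\rangle$ is an isomorphism onto $M(Y)$. A quasi-isometry $X\to Y$ would be injective off a finite set and would change norms by a bounded factor there. Counting the points in balls shows that this is impossible.
\end{example}

\begin{thebibliography}{99}

\bibitem{BS} M. Bonk, O. Schramm. {\it Embeddings of Gromov hyperbolic spaces.} Geom. Funct. Anal. {\bf 10} (2000), 266--306.

\bibitem{BH} M. R. Bridson, A. Haefliger. {\it Metric Spaces of Non-Positive Curvature.} Springer, 1999.

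\bibitem{CP} D. Cooper, T. Pignataro. {\it On the shape of Cantor sets.} J. Differential Geom. {\bf 28} (1988), 203--221.

\bibitem{Coo} M. Coornaert. {\it Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov.} Pacific J. Math. {\bf 159} (1993), 241--270.

\bibitem{DKU} A. N. Dranishnikov, J. Keesling, V. V. Uspenskij. {\it On the Higson corona of uniformly contractible spaces.} Topology {\bf 37} (1998), 791--803.

\bibitem{Frink} A. H. Frink. {\it Distance functions and the metrization problem.} Bull. Amer. Math. Soc. {\bf 43} (1937), 133--142.

\bibitem{Lawson} M. V. Lawson. {\it Inverse Semigroups: The Theory of Partial Symmetries.} World Scientific, 1998.

\bibitem{M1} V. Manuilov. {\it Metrics on doubles as an inverse semigroup.} arXiv:1909.08309.

\bibitem{M2} V. Manuilov. {\it Metrics on doubles as an inverse semigroup II.} arXiv:2007.07955.

\bibitem{M3} V. Manuilov. {\it Inverse semigroup from metrics on doubles III: commutativity and (in)finiteness of idempotents.} Pacific J. Math. {\bf 328} (2024), no. 2; arXiv:2101.01013.

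\bibitem{M4} V. Manuilov. {\it Inverse semigroups of metrics on doubles related to certain subsets.} arXiv:2212.01863.

\bibitem{M5} V. Manuilov. {\it Inverse semigroup of metrics on a double is fundamental.} arXiv:2512.14918.

\bibitem{RY} M. Rubin, Y. Yomdin. {\it Reconstruction of manifolds and subsets of normed spaces from subgroups of their homeomorphism groups.} arXiv:math/0510118.

\bibitem{V} A. Vignati. {\it Rigidity of Higson coronas.} arXiv:2502.10073.

\end{thebibliography}

\end{document}
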